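# Exact realization of uniform synthetic magnetic fields in a periodically driven square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic driving can give neutral particles on a lattice a uniform magnetic flux and a uniform effective mass. Existing schemes do so only up to corrections that vanish in the limit of infinite driving frequency. We show that these corrections can be removed completely. First, we prove that at rational flux no split-driving scheme with finitely many steps is exact. We then give a two-step drive, made of real tunneling amplitudes of either sign and rigid kicks of the lattice, whose Floquet Hamiltonian equals the Harper-Hofstadter Hamiltonian at every flux and every frequency. Its effective tunneling is half the bare value. Finally, we prove that for every rational flux a finite sequence of steps is exact even if all tunneling amplitudes must be non-negative. The results concern non-interacting particles on the infinite lattice, and use neither auxiliary sites nor internal states.

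## I. INTRODUCTION

The Harper-Hofstadter model of a particle hopping in a uniform magnetic field [1] is a standard target of quantum simulation. When the particles are neutral, its complex tunneling amplitudes are usually generated by periodic driving. This approach has been used with cold atoms [2], superconducting circuits [3] and, most recently, waveguide arrays [4].

Lattice shaking is among the simplest drives. Shaking each row with its own phase gives a uniform flux [5] but a position-dependent mass. Separating the tunneling along $x$ and $y$ in time, known as split-driving, repairs the mass but distorts the flux [6]. Creffield, Pieplow, Sols and Goldman [7] removed both defects with a four-step scheme, related to an earlier pulse sequence of Sørensen, Demler and Lukin [8].

The effective Hamiltonian of Ref. [7] is nevertheless an approximation, since it rests on a truncated Baker-Campbell-Hausdorff formula. Moving lattices have similar finite-frequency corrections [9]. Schemes that modulate the couplings [10] rely on the rotating-wave approximation, and their bands change when it fails [11]. General constructions reach any prescribed accuracy, but at the price of raising the frequency [12]. A static bilayer with real couplings avoids driving errors, but it doubles the lattice and contains two copies of the model with opposite flux [13].

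In this paper we ask whether the error can be *zero* at finite frequency. On a finite lattice any unitary can be assembled from two-site rotations [14], but the number of steps grows with the size. The question is therefore about the infinite lattice, and to our knowledge it has not been answered. We show that the answer is no for split-driving, and yes if tunneling acts along both axes at once and its amplitude may depend on position.

### A. Outline

Sections II and III fix the target model and the allowed drives. Section IV states the obstruction to split-driving. Section V gives the exact two-step scheme, and Section VI the exact scheme with non-negative tunneling. We compare the methods in Section VII and conclude in Section VIII. The longer proofs are in the Appendices.

## II. PEIERLS PHASE FACTORS AND MAGNETIC TRANSLATIONS

We set $\hbar=1$ and work with one particle on the sites $(j,k)\in\mathbb Z^2$. All identities extend to non-interacting bosons or fermions by second quantization. Let $\hat j,\hat k$ be the position operators and $S_x,S_y$ the unit shifts. In the symmetric gauge, the hopping operators for flux $\Phi$ per plaquette are

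$$
X=e^{-i\Phi\hat k/2}S_x,\qquad Y=e^{i\Phi\hat j/2}S_y,\qquad YX=e^{i\Phi}XY. \tag{1}
$$

The Harper-Hofstadter Hamiltonian is

$$
H_{\rm H}=-J_{\rm eff}\,h,\qquad h=X+Y+{\rm H.c.} \tag{2}
$$

We need two classical properties of $h$.

The first is its symmetry under magnetic translations [15]. In this gauge they are the complex conjugates $\bar X=e^{i\Phi\hat k/2}S_x$ and $\bar Y=e^{-i\Phi\hat j/2}S_y$. Clearly $[X,\bar X]=[Y,\bar Y]=0$. Moreover

$$
X\bar Y|j,k\rangle=\bar YX|j,k\rangle=e^{-i\Phi(j+k+1)/2}|j+1,k+1\rangle, \tag{3}
$$

and complex conjugation gives $[\bar X,Y]=0$. As these operators are unitary, $h$ commutes with $\bar X$, $\bar Y$ and their adjoints. In particular it commutes with $\bar h=\bar X+\bar Y+{\rm H.c.}$

The second property holds at rational flux $\Phi=2\pi p/q$, with $p$ and $q$ coprime. Here we use the Landau gauge $X=e^{-i\Phi\hat k}S_x$, $Y=S_y$, which differs from Eq. (1) by a periodic on-site phase. The translations $z=S_x^q=X^q$ and $w=S_y^q=Y^q$ commute with $X$ and $Y$. For fixed Bloch phases $z,w$, the operators $X,Y$ are represented by $q\times q$ matrices. Chambers' relation [16] states that in this representation

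$$
\det(E-h)=P(E)-c,\qquad c=z+z^{-1}+w+w^{-1}, \tag{4}
$$

where $P$ is a real monic polynomial of degree $q$, independent of $z$ and $w$. By the Cayley-Hamilton theorem, $P(h)=c$.

## III. DRIVEN LATTICES

We consider nearest-neighbor Hamiltonians of period $T$,

$$
H(t)=-\sum_{j,k}\Big[J^x_{j,k}(t)\,|j+1,k\rangle\langle j,k|+J^y_{j,k}(t)\,|j,k+1\rangle\langle j,k|+{\rm H.c.}\Big]+\sum_{j,k}V_{j,k}(t)\,|j,k\rangle\langle j,k|, \tag{5}
$$

with *real* coefficients and $|J^{x,y}_{j,k}|\le J$. Thus $H(t)$ is time-reversal symmetric at every instant. We call the drive **exact** if its one-period propagator is

$$
U(T)=e^{-iTH_{\rm H}}=e^{i\theta h},\qquad \theta=J_{\rm eff}T>0. \tag{6}
$$

An exact drive reproduces the Hofstadter dynamics after any number of periods. Its quasienergies are the Hofstadter energies modulo $2\pi/T$, and the Hofstadter eigenstates are Floquet states.

Rigid shaking along the diagonal produces the inertial potential $V_{j,k}=\dot F(t)(j+k)$, where $F$ is proportional to the lattice velocity. The change of frame

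$$
R(t)=e^{iF(t)(\hat j+\hat k)},\qquad \mathcal H=RHR^\dagger+i\dot RR^\dagger \tag{7}
$$

removes this potential and replaces $S_{x,y}$ by $e^{iF}S_{x,y}$. If $F(0)=F(T)=0$, the one-period propagator is the same in both frames.

## IV. SPLIT-DRIVING

With equal tunneling along the two axes, the four-step scheme of Ref. [7] gives, up to a choice of gauge,

$$
U(T)=e^{i\theta(Y+Y^\dagger)}\,e^{i\theta(X+X^\dagger)}. \tag{8}
$$

The two exponents do not commute. The leading correction to $H_{\rm H}$ is a diagonal hopping of magnitude $J_{\rm eff}^2T|\sin(\Phi/2)|$. One might hope to cancel all corrections with more steps or better waveforms. This is impossible.

**Result 1.** *Let $\Phi=2\pi p/q$ with $q\ge2$. Suppose that the period consists of finitely many intervals, each with tunneling along at most one axis. Suppose that for some $L$, rows a distance $L$ apart evolve identically in each $x$ interval, and likewise columns in each $y$ interval. Then the drive is not exact, whatever the waveforms, potentials and durations.*

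The proof is in Appendix A. At rational flux the hypotheses cover the split-driving schemes of Refs. [6–8] and all their Trotter-Suzuki refinements. We therefore turn to drives in which both axes are active together.

## V. EXACT TWO-STEP DRIVING

Instead of splitting $h$ into its $x$ and $y$ parts, we split it into its real and imaginary parts, $(h\pm\bar h)/2$. By Section II these commute. The same two operators appear in the spectral analysis of Borgnia and Faust [17]. What we use here is that each can be produced by a real Hamiltonian, the second with the help of a rigid kick.

The protocol is

$$
\begin{array}{lll}
0<t<T/2: & J^x_{j,k}=J\cos(\Phi k/2), & J^y_{j,k}=J\cos(\Phi j/2),\\[2pt]
T/2<t<T: & J^x_{j,k}=-J\sin(\Phi k/2), & J^y_{j,k}=J\sin(\Phi j/2).
\end{array} \tag{9}
$$

Between the steps the lattice is kicked, so that $F$ jumps from $0$ to $\pi/2$ at $t=T/2$ and back to $0$ at $t=T$. The $x$ amplitudes depend only on the row, and the $y$ amplitudes only on the column.

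**Result 2.** *For every real $\Phi$ and every $T>0$, the drive (9) is exact, with $J_{\rm eff}=J/2$.*

To see this, note that

$$
\cos(\Phi\hat k/2)S_x=\tfrac12(X+\bar X),\qquad \cos(\Phi\hat j/2)S_y=\tfrac12(Y+\bar Y).
$$

During the first step, therefore, $\mathcal H=-\frac J2(h+\bar h)$. During the second step the change of frame (7) multiplies each shift by $i$, and

$$
-i\sin(\Phi\hat k/2)S_x=\tfrac12(X-\bar X),\qquad i\sin(\Phi\hat j/2)S_y=\tfrac12(Y-\bar Y).
$$

Hence $\mathcal H=-\frac J2(h-\bar h)$. Since $[h,\bar h]=0$,

$$
U(T)=e^{iJT(h-\bar h)/4}\,e^{iJT(h+\bar h)/4}=e^{iJTh/2}, \tag{10}
$$

which is Eq. (6).

Physically, a real modulation always generates an unwanted counter-rotating partner of each complex hopping term. For the pattern (9) these partners are magnetic translations. They move the guiding center of the particle without affecting its cyclotron motion, and the second step brings the guiding center back.

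### A. Different waveforms

Instantaneous kicks are not essential. For any envelope $0\le g(t)\le1$ and any shaking function $F(t)$, take

$$
J^x_{j,k}=Jg\cos(\Phi k/2+F),\qquad J^y_{j,k}=Jg\cos(\Phi j/2-F). \tag{11}
$$

Writing the cosines as exponentials gives

$$
\mathcal H(t)=-\tfrac J2\,g(t)\,h-\tfrac J2\,g(t)\Big[e^{2iF(t)}(\bar X+\bar Y)+{\rm H.c.}\Big]. \tag{12}
$$

The second term commutes with $h$ at all times, so the propagator factorizes. In this frame the populations of the Hofstadter bands are thus conserved throughout the cycle, for arbitrary $g$ and $F$.

Now let $F(0)=F(T)=0$ and $g(T-t)=g(t)$, and require

$$
F(T-t)=F(t)+\pi/2\quad\text{whenever } t<T/2 \text{ and } g(t)\neq0. \tag{13}
$$

The second term of Eq. (12) then changes sign under $t\to T-t$. Its evolution during the second half of the period is the inverse of that during the first half. The drive is exact, with $J_{\rm eff}=J\langle g\rangle/2$, where $\langle g\rangle$ is the time average. For example, $g$ may be switched off smoothly while $F$ is ramped between $0$ and $\pi/2$. This gives exact drives with smooth waveforms and finite forces.

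### B. Open boundaries

The identities above hold on the infinite lattice and on commensurate tori. An open boundary breaks the magnetic translation symmetry, but its effect is local.

Let $U_\Omega$ and $H_{{\rm H},\Omega}$ refer to a finite sample $\Omega$. Let $\psi$ be a normalized state supported at least $d\ge1$ hops from every site outside $\Omega$. The terms of order below $d$ in the Dyson series of $U_\Omega\psi$ and $e^{-iTH_{{\rm H},\Omega}}\psi$ are those of the infinite lattice. Since $\|\mathcal H\|\le4J$ and $\|H_{\rm H}\|\le2J$, the remainders are at most $(4JT)^d/d!$ and $(2JT)^d/d!$. Comparing each evolution with its infinite-lattice counterpart and using Eq. (10), we find

$$
\big\|(U_\Omega-e^{-iTH_{{\rm H},\Omega}})\psi\big\|\le 3\,(4JT)^d/d!\,. \tag{14}
$$

## VI. EXACT DRIVING WITH NON-NEGATIVE TUNNELING

The amplitudes (9) change sign. Tunable couplers allow this [18], but tunneling between the lowest orbitals of a scalar potential has a fixed sign, as in Ref. [7]. With $J^{x,y}\ge0$ the instantaneous flux through every loop is zero. We now show that exactness survives this restriction.

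**Result 3.** *For every rational flux there are constants $M,\kappa_0,\kappa_1$ with the following property. For every $\theta>0$, the operator $e^{i\theta h}$ is the propagator of a sequence of at most $M$ static, spatially periodic Hamiltonians of the form (5), with $0\le J^{x,y}_{j,k}\le J$ and $|V_{j,k}|\le J$. The total duration is at most $(\kappa_0+\kappa_1\theta)/J$.*

After padding with idle time, any $J_{\rm eff}<J/\kappa_1$ is thus realized exactly for every period $T\ge\kappa_0/(J-\kappa_1J_{\rm eff})$.

Let $\mathcal G$ be the set of propagators of all finite sequences of such Hamiltonians. It contains all periodic on-site phases, and in particular $\Gamma=(-1)^{\hat j+\hat k}$. Conjugation by $\Gamma$ reverses the sign of all tunneling. Reversing the potentials as well inverts any step, so $\mathcal G$ is a group. We use the Landau gauge from now on.

### A. Flux $\pi$

Zero flux is trivial. For $\Phi=\pi$, the uniform hopping $h_x=S_x+S_x^\dagger$ commutes with $h$. The sum $h+h_x$ has amplitude $2$ on even rows, $0$ on odd rows and $1$ on columns. Therefore

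$$
e^{i\theta h}=\Gamma e^{i\theta h_x}\Gamma\;e^{i\theta(h+h_x)} \tag{15}
$$

is a sequence of the required form. In the rest of this section $q\ge3$.

### B. A flux-free wire network

Fix a translate $\Lambda$ of the sublattice $q\mathbb Z^2$, and let $\iota:\ell^2(\Lambda)\to\ell^2(\mathbb Z^2)$ be the inclusion. The rows and columns through $\Lambda$ form a network. Its junctions are the sites of $\Lambda$, and they are joined by wires of $q-1$ sites.

Equation (4) shows that the Hofstadter bands depend on momentum only through $c$, which is the dispersion of a lattice *without* flux. We exploit this in Appendix B. There we construct a $q$-periodic nearest-neighbor operator $K$, supported on the network, with positive hopping and real diagonal, such that

$$
[P(K)-c]\,\iota=0. \tag{16}
$$

For example, at $\Phi=2\pi/3$ one has $P=E^3-6E$. The diagonal of $K$ is then zero, and the three bonds of each wire have amplitudes $(1+2^{-1/2})^{1/2}$, $2^{1/2}$ and $(1-2^{-1/2})^{1/2}$.

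Let $\tilde K$ be the image of $K$ under inversion about a junction. It also obeys Eq. (16). Both $e^{isK}$ and $e^{is\tilde K}$ are single allowed steps, of duration proportional to $s$.

Divide the function $e^{isE}$ by the polynomial $P(E)-c$, and write the remainder as $\sum_{m<q}f_m(c)E^m$. The $f_m$ depend on $s$ and are bounded on $-4\le c\le4$. Equation (16) and $P(h)=c$ give

$$
e^{isO}\iota=\sum_{m=0}^{q-1}O^m\iota\,f_m(c),\qquad O=h,\ K,\ \tilde K. \tag{17}
$$

All three evolutions therefore share the same infinite-range factors $f_m(c)$. In Appendix C we prove the stronger statement

$$
e^{ish}\iota=A\,e^{isK}\iota+\tilde A\,e^{is\tilde K}\iota, \tag{18}
$$

where $A$ and $\tilde A$ are periodic operators of *finite range* that do not depend on $s$.

### C. From the network to the magnetic lattice

It remains to turn the linear combination (18) into a unitary sequence. We use block encoding and amplitude amplification, which are standard in quantum algorithms [19]. No auxiliary space is available here, so it must be found within the lattice.

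By a *gate layer* we mean a periodic direct sum of unitaries acting on disjoint finite sets of sites. We tile the lattice by $\ell\times\ell$ boxes, with $\ell$ a large multiple of all periods involved. We write $\Pi_{\mathcal S}$ for the projector on a set of sites $\mathcal S$. Appendix D proves three facts.

- **(G1)** Every gate layer belongs to $\mathcal G$.
- **(G2)** Let $Z=\sum_{m<q}Z_mf_m(c)$, where the maps $Z_m:\ell^2(\Lambda)\to\ell^2(\mathbb Z^2)$ are periodic and of finite range. Within each box, the range of $Z$ lies in a subspace of dimension at most $\ell^2/q+O(\ell)$, determined by the $Z_m$. A gate layer can move this subspace onto any prescribed set of that many sites in the box.
- **(G3)** Let $\mathcal S,\mathcal T$ be disjoint periodic sets that together do not fill the lattice, and let $O$ be periodic and of finite range. For all small $\lambda>0$, some product $C$ of two gate layers satisfies $\Pi_{\mathcal T}C\Pi_{\mathcal S}=\lambda\,\Pi_{\mathcal T}O\Pi_{\mathcal S}$.

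**Reduction to one sublattice.** Set $s=\theta/2$. Since $\Gamma h\Gamma=-h$, we have $e^{i\theta h}=e^{ish}\Gamma e^{-ish}\Gamma$. Write $\Gamma=\prod_\Lambda\Gamma_\Lambda$, where the product runs over the $q^2$ translates, and $\Gamma_\Lambda$ equals $\Gamma$ on $\Lambda$ and the identity elsewhere. Suppose that for each $\Lambda$ we can find $W_\Lambda\in\mathcal G$ with

$$
W_\Lambda\,\iota=e^{ish}\iota. \tag{19}
$$

Because $\Gamma_\Lambda-1$ is supported on $\Lambda$, we then have $W_\Lambda\Gamma_\Lambda W_\Lambda^\dagger=e^{ish}\Gamma_\Lambda e^{-ish}$. Hence

$$
e^{i\theta h}=\Big(\prod_\Lambda W_\Lambda\Gamma_\Lambda W_\Lambda^\dagger\Big)\Gamma\in\mathcal G. \tag{20}
$$

We now construct $W_\Lambda$.

**Running the two networks.** A gate layer $B$ maps each $|v\rangle$, $v\in\Lambda$, to $(|v\rangle+|v+(1,1)\rangle)/\sqrt2$. The site $v+(1,1)$ is off the network, so the next step, $e^{isK}$, leaves that half of the state untouched.

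By Eq. (17) and (G2), the other half occupies a subspace of the network sites of dimension at most $\ell^2/q+O(\ell)$ per box. A box has $\ell^2(q-1)^2/q^2$ sites off the network. This number is larger when $\ell$ is large, because $(q-1)^2>q$. A gate layer $B_0$ can therefore move that subspace off the network and, at the same time, return each $|v+(1,1)\rangle$ to $|v\rangle$. Applying $e^{is\tilde K}$ next, we obtain

$$
Z:=e^{is\tilde K}B_0\,e^{isK}B\,\iota=\tfrac1{\sqrt2}\big(B_0e^{isK}\iota+e^{is\tilde K}\iota\big). \tag{21}
$$

The first term lies off the network and the second on it. Equation (18) thus becomes

$$
e^{ish}\iota=\mathcal AZ,\qquad \mathcal A=\sqrt2\,\big(AB_0^\dagger\Pi_{\rm off}+\tilde A\,\Pi_{\rm on}\big), \tag{22}
$$

where $\mathcal A$ is periodic and of finite range.

**Forming the linear combination.** By Eq. (17), both $Z$ and $e^{ish}\iota$ have the form required in (G2). Since $2/q<1$, we can choose larger boxes and disjoint periodic sets $\mathcal S,\mathcal T$ that do not fill the lattice, together with gate layers $B_1,B_2$, such that

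- the range of $B_1Z$ is supported on $\mathcal S$;
- the range of $\mathcal V:=B_2e^{ish}\iota$ is supported on $\mathcal T$.

Apply (G3) to $O=B_2\mathcal AB_1^\dagger$, with $\lambda=\sin\vartheta$, $\vartheta=\pi/(4n+2)$ and $n$ a sufficiently large integer. The sequence $W=CB_1e^{is\tilde K}B_0e^{isK}B$ then satisfies $\Pi_{\mathcal T}W\iota=\sin\vartheta\,\mathcal V$. Both $W\iota$ and $\mathcal V$ are isometries. It follows that

$$
W\iota=\sin\vartheta\,\mathcal V+\cos\vartheta\,\mathcal V_\perp, \tag{23}
$$

where $\mathcal V_\perp$ is an isometry whose range is supported outside $\mathcal T$.

**Amplification.** The operator

$$
Q=W(2\iota\iota^\dagger-1)W^\dagger\,(1-2\Pi_{\mathcal T})
$$

belongs to $\mathcal G$, because the two reflections are on-site phases. Equation (23) gives $(W\iota)^\dagger\mathcal V=\sin\vartheta$ and $(W\iota)^\dagger\mathcal V_\perp=\cos\vartheta$. For any angle $\varphi$, therefore,

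$$
\begin{aligned}
Q(\sin\varphi\,\mathcal V+\cos\varphi\,\mathcal V_\perp)
&=2\cos(\vartheta+\varphi)\,W\iota+\sin\varphi\,\mathcal V-\cos\varphi\,\mathcal V_\perp\\
&=\sin(\varphi+2\vartheta)\,\mathcal V+\cos(\varphi+2\vartheta)\,\mathcal V_\perp .
\end{aligned} \tag{24}
$$

As $(2n+1)\vartheta=\pi/2$, we have $Q^nW\iota=\mathcal V$ exactly. Thus $W_\Lambda=B_2^\dagger Q^nW$ satisfies Eq. (19).

The gate layers and the integer $n$ do not depend on $s$. Only the durations of the network steps do, and they are proportional to $s$. This gives the bounds in Result 3 and completes its proof.

## VII. COMPARISON OF METHODS

The table lists the control each scheme needs over the bare tunneling, the bulk error in its Floquet Hamiltonian, and its effective tunneling.

| Scheme | Bare tunneling | Bulk error | $J_{\rm eff}/J$ |
|---|---|---|---|
| Four-step split-driving [7] | uniform, switched on and off | $O(J_{\rm eff}^2T)$ | at most $0.146$ |
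| Moving lattices [2, 9] | uniform, constant | $O(J^2T)$ | at most $0.582$ |
| Section V, any flux | real, set by row or column | none | $1/2$ |
| Section VI, rational flux | non-negative, set by bond | none | positive, flux dependent |

The first two values are the maximum of the Bessel function $\mathcal J_1$, divided in the first case by four because there are four steps.

In the approximate schemes the error accumulates from period to period, and must be kept small by driving quickly. The scheme of Section V has no such requirement, and its effective tunneling is more than three times that of the four-step scheme. The price is position-dependent control of the couplings, which Ref. [7] did not need. Arrays with tunable couplers are the natural setting for it.

The scheme of Section VI shows that the sign of the tunneling is not a fundamental obstacle. It is an existence result: its sequence is long, and we have not tried to optimize it.

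## VIII. CONCLUSIONS

We have shown that a uniform synthetic flux with a uniform effective mass can be realized without any high-frequency approximation. Split-driving cannot achieve this with finitely many steps at rational flux. Two steps with real tunneling and rigid kicks achieve it at every flux and frequency. With non-negative tunneling, finitely many steps achieve it at every rational flux, and their number does not depend on the size of the lattice.

Exactness refers to the single-band model without interactions, and open boundaries add corrections that are localized as in Eq. (14). It remains open whether non-negative tunneling allows an exact drive at irrational flux, and whether shaking alone can be exact when the bare tunneling is uniform and constant.

## APPENDIX A: IMPOSSIBILITY OF EXACT SPLIT-DRIVING

Write $\ell^2(\mathbb Z^2)=\ell^2(\mathbb Z)\otimes\ell^2(\mathbb Z)$. The propagator of an $x$ interval has the form $\sum_{r=0}^{L-1}u_r\otimes\Pi_r$, where $\Pi_r$ projects on the rows $k\equiv r \pmod L$. A $y$ interval has the same form with the factors exchanged. Hence $U(T)$ is a finite sum of tensor products. This property survives periodic changes of gauge, so we may use the Landau gauge. In particular the array

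$$
u_{ab}=\langle qa,qb|U(T)|0,0\rangle,\qquad a,b\in\mathbb Z,
$$

has finite rank.

Suppose that $U(T)=e^{i\theta h}$ with $\theta>0$, and expand it in monomials $X^mY^n$. Only those with $q|m$ and $q|n$ contribute to $u_{ab}$. In the $q\times q$ representation these monomials are scalars, and all the others are traceless. By Eq. (4), therefore,

$$
\sum_{a,b}u_{ab}\,z^aw^b=\frac1q\,\mathcal F(c),\qquad \mathcal F(c)=\sum_{E:\,P(E)=c}e^{i\theta E}, \tag{A1}
$$

with roots counted by multiplicity. The function $\mathcal F$ is entire, being the trace of the exponential of $i\theta$ times the companion matrix of $P-c$.

Put $x=z+z^{-1}$ and $y=w+w^{-1}$. Finite rank means that the functions $x\mapsto\mathcal F(x+y)$, for $y\in[-2,2]$, span a finite-dimensional space. Differentiating with respect to $y$ shows that this space contains all derivatives of $\mathcal F$. Thus $\mathcal F$ obeys a linear differential equation with constant coefficients. It is therefore a finite sum of polynomials times exponentials $e^{\alpha c}$.

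As $|c|\to\infty$, the roots of $P(E)=c$ are asymptotic to the $q$ distinct $q$th roots of $c$. Hence $|\mathcal F(c)|\le\exp({\rm const}\,|c|^{1/q})$ for large $|c|$. Since $q\ge2$, this excludes every $\alpha\ne0$, and $\mathcal F$ must be a polynomial.

Now take $c=(-ir)^q$ with $r\to+\infty$. One root has ${\rm Re}(i\theta E)=\theta r+o(r)$, and all the others have ${\rm Re}(i\theta E)\le\theta r\cos(2\pi/q)+o(r)$. So $|\mathcal F|=e^{\theta r+o(r)}$, which is impossible for a polynomial. This proves Result 1.

## APPENDIX B: CONSTRUCTION OF THE WIRES

We adapt the inverse spectral construction for periodic Jacobi matrices [20]. Set

$$
\Delta(E)=P(E)-c,\qquad D(E)=P'(E)/q.
$$

For $c\in[-4,4]$, the polynomial $\Delta$ is the characteristic polynomial of a Hermitian matrix, so its roots are real. They are distinct for all but finitely many $c$. By Rolle's theorem, $D$ has $q-1$ simple real roots $\mu_r$, one between each pair of consecutive roots of $\Delta$. At these points $\Delta$ and $P''$ have opposite signs. Letting $c\to\pm4$, we find

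$$
|P(\mu_r)|\ge4,\qquad P(\mu_r)D'(\mu_r)<0. \tag{B1}
$$

We may thus choose $\rho_r>0$ with $\rho_r+\rho_r^{-1}=|P(\mu_r)|/2$. Define

$$
\xi_r=\big(\rho_r/|D'(\mu_r)|\big)^{1/2},\qquad b_0=\Big(\sum_r\xi_r^2\Big)^{1/2}.
$$

Apply the Gram-Schmidt procedure to $1,E,\dots,E^{q-2}$, using the weights $\xi_r^2/b_0^2$ at the points $\mu_r$. In the resulting basis $e_1,\dots,e_{q-1}$, multiplication by $E$ is a real symmetric tridiagonal matrix $\mathsf w$ with positive off-diagonal entries $b_1,\dots,b_{q-2}$. Its characteristic polynomial is $D$, and its normalized eigenvectors $\psi_r$ satisfy $b_0\psi_r(1)=\xi_r$. Fix $b_{q-1}>0$ by $b_0b_1\cdots b_{q-1}=1$.

We place $\mathsf w$ on every horizontal and vertical wire. We couple it with amplitude $b_0$ to the junction behind it and $b_{q-1}$ to the junction ahead. With a diagonal entry $v_0$ on the junctions, to be chosen below, this defines $K$.

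Let $G=(E-\mathsf w)^{-1}$. Cramer's rule gives

$$
b_0b_{q-1}G_{1,q-1}=1/D. \tag{B2}
$$

Taking residues shows that $\eta_r:=b_{q-1}\psi_r(q-1)$ satisfies $\xi_r\eta_r=1/D'(\mu_r)$. With Eq. (B1), this gives

$$
2(\xi_r^2+\eta_r^2)=\frac{2(\rho_r+\rho_r^{-1})}{|D'(\mu_r)|}=-\frac{P(\mu_r)}{D'(\mu_r)}. \tag{B3}
$$

Now solve $(E-K)\phi=\iota$ at fixed Bloch phases. If $\phi_0$ is the amplitude on a junction, the amplitudes on the horizontal wire ahead of it are

$$
G\,(b_0e_1+z^{-1}b_{q-1}e_{q-1})\,\phi_0. \tag{B4}
$$

The vertical wire has $w$ in place of $z$. Substituting into the equation at the junction and using Eq. (B2), we get

$$
\frac1{\phi_0}=E-v_0-\sum_r\frac{2(\xi_r^2+\eta_r^2)}{E-\mu_r}-\frac cD. \tag{B5}
$$

Choose $v_0$ so that $E-v_0$ is the polynomial part of $P/D$. By Eq. (B3), the terms before $c/D$ are then the partial-fraction expansion of $P/D$. Hence

$$
\phi_0=\frac{D}{\Delta},\qquad \phi_{x}=\frac{b_0DG_{11}+z^{-1}/b_0}{\Delta},\qquad \phi_{y}=\frac{b_0DG_{11}+w^{-1}/b_0}{\Delta}, \tag{B6}
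$$

where $\phi_x$ and $\phi_y$ are the amplitudes on the first sites of the two wires.

The entries of $DG$ are polynomials, so $\Delta(E)(E-K)^{-1}\iota$ is a polynomial in $E$. Its integral around the spectrum of $K$ vanishes, which is Eq. (16). For $\tilde K$, the same formulas hold on the inverted sites with $(z,w)$ replaced by $(z^{-1},w^{-1})$.

## APPENDIX C: FINITE-RANGE RECONSTRUCTION

With a $q\times q$ unit cell, periodic operators of finite range are matrices of Laurent polynomials in $z$ and $w$. By Eq. (B6) and its counterpart for $\tilde K$, each of

$$
\frac D\Delta,\qquad \frac{z-z^{-1}}\Delta,\qquad \frac{w-w^{-1}}\Delta \tag{C1}
$$

is a fixed linear combination of components of $(E-K)^{-1}\iota$ and $(E-\tilde K)^{-1}\iota$. We show that these three functions generate the Hofstadter resolvent.

Define the polynomial $\nu(E,x)=[P(E)-P(x)]/(E-x)$, and let $N(E)=\nu(E,h)$. Since $P(h)=c$, we have $(E-h)^{-1}=N/\Delta$.

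Consider the $4(q-1)$ points $(E,z,w)=(\mu_r,\pm1,\pm1)$. We claim that $N=0$ at each such point where $\Delta=0$. Indeed, $\mu_r$ is then a multiple root of $P(x)-c$. Hence $\nu(\mu_r,x)$ vanishes at every root of $P(x)-c$, including $x=\mu_r$. The matrix $h$ is Hermitian at these Bloch phases and its eigenvalues are among those roots. So $\nu(\mu_r,h)=0$.

By interpolation we can therefore find a polynomial matrix $N_3$ such that $N-N_3\Delta$ vanishes at all the points. Divide this matrix successively by $D(E)$, $z-z^{-1}$ and $w-w^{-1}$. The remainder can be taken to have degree below $q-1$ in $E$, and degree at most one in each of $z$ and $w$. It vanishes at all the points, and so is zero. We conclude that

$$
(E-h)^{-1}=N_0\frac D\Delta+N_1\frac{z-z^{-1}}\Delta+N_2\frac{w-w^{-1}}\Delta+N_3, \tag{C2}
$$

where each $N_i$ is polynomial in $E$, $z^{\pm1}$ and $w^{\pm1}$.

Multiply on the right by $\iota$, insert the expressions for the functions (C1), and collect powers of $E$:

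$$
(E-h)^{-1}\iota=\sum_nE^n\big[A_n(E-K)^{-1}\iota+\tilde A_n(E-\tilde K)^{-1}\iota\big]+N_3\iota. \tag{C3}
$$

The sum is finite, and the $A_n,\tilde A_n$ are periodic and of finite range. Multiply by $e^{isE}/2\pi i$ and integrate around all three spectra. The last term drops out, and we obtain Eq. (18) with $A=\sum_nA_nK^n$ and $\tilde A=\sum_n\tilde A_n\tilde K^n$.

## APPENDIX D: LOCAL GATES

*Proof of (G1).* Enclose each set on which the layer acts in a rectangle. Divide the sets into finitely many periodic families, each consisting of translates of one gate with disjoint rectangles. Order the sites of a rectangle along a snake-shaped path. Any unitary on the rectangle is a finite product of on-site phases and rotations between consecutive sites of the path [14]. Each rotation is a tunneling pulse on one bond, preceded and followed by on-site phases. We perform these operations simultaneously on all members of a family, and treat the families in turn.

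*Proof of (G2).* Every vector in the range of $Z$ is a superposition of the vectors $Z_m|v\rangle$, with $m<q$ and $v\in\Lambda$. Because the $Z_m$ have finite range, at most $q[\ell^2/q^2+O(\ell)]$ of these vectors meet a given box. Their restrictions to the box span the required subspace. A unitary on the box maps this subspace into any coordinate subspace of at least the same dimension. By periodicity, the same unitary serves for every box.

*Proof of (G3).* Let $r$ be the range of $O$, and take $\ell\gg r$. For $u\in\mathcal T$, let $n_u\le4$ be the number of boxes within distance $r$ of $u$. In each such box $\beta$, assign to $u$ a site $u_\beta$. If $u\in\beta$ we take $u_\beta=u$. Otherwise we take a spare site outside $\mathcal S\cup\mathcal T$, with different spare sites for different $u$. Each box needs $O(\ell)$ spare sites and has a number of order $\ell^2$, so this can be done periodically.

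In box $\beta$, let $\mathsf B$ be the matrix from $\mathcal S\cap\beta$ to the assigned sites, with entries $\mathsf B_{u_\beta v}=\lambda\sqrt{n_u}\,O_{uv}$. For small $\lambda$ it is a contraction, and

$$
\begin{pmatrix}(1-\mathsf B^\dagger\mathsf B)^{1/2}&-\mathsf B^\dagger\\ \mathsf B&(1-\mathsf B\mathsf B^\dagger)^{1/2}\end{pmatrix}
$$

is unitary. These matrices form the first layer. The second layer acts on each set $\{u_\beta\}_\beta$ by a unitary whose row for the site $u$ is $(1,\dots,1)/\sqrt{n_u}$. For a state $\psi$ supported on $\mathcal S$, the final amplitude at $u\in\mathcal T$ is

$$
\lambda\sum_\beta\sum_{v\in\mathcal S\cap\beta}O_{uv}\psi_v=\lambda\,(O\psi)_u ,
$$

as required.
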